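\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\Zb{\mathbf{Z}}
\newcommand\Wb{\mathbf{W}}
\newcommand\Xx{\mathcal{X}}
\newcommand\Bb{\mathcal{B}}
\newcommand\Dd{\mathcal{D}}
\newcommand\FF{\mathscr{F}}
\newcommand\dd{\mathrm{d}}
\newcommand\kr{\mathtt{k}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\norm[1]{\lVert #1\rVert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Strong laws of large numbers for growth-fragmentation processes with interacting cells}
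\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The almost sure theory of growth-fragmentation processes relies on cells being independent of one another. We study populations in which they are not. The cells form a growing contact graph of bounded degree, such as a filament or a planar tissue, and interact with their neighbours through rates which need be neither weak nor monotone. We assume that divisions tend to separate the neighbours of the dividing cell, together with a regularity condition on the division of mass. With no irreducibility assumption, we prove that almost surely either the population grows subexponentially, or its size is asymptotic to $Wt^\kappa e^{\Lambda t}$ and all of its local statistics converge. In the irreducible case the exponent and the limiting profile are deterministic, and we obtain an exponential rate of convergence and a central limit theorem. Examples show that neither assumption can be dropped.
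\end{abstract}

\section{Introduction}
\label{s:intro}

A growth-fragmentation process describes a population of cells which gain mass continuously and, at random times, share it out among their offspring. The main question about such a population is whether it is \emph{Malthusian}: does the number of cells grow at a definite exponential rate, and does their empirical distribution settle to a profile? Horton and Watson \cite{HW} gave conditions under which this happens almost surely in a model whose cell masses are bounded above. One of their reasons for imposing the bound was that it stands in for competition between cells. Their model, like every Markovian growth-fragmentation \cite{Ber}, cannot express competition directly, because cells are independent from birth onwards.

In this article we let the cells interact. They are the vertices of a graph which grows as they divide, and the rates at which a cell divides, dies or takes mass from others depend on its neighbourhood. The branching property is lost, and the mean distribution of masses no longer solves a closed equation. We show that the population is nevertheless Malthusian whenever it grows exponentially. The reason is geometric, and it applies however strong the interaction may be.

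Let us describe the model. Fix integers $\Delta,m,r\ge2$ and a compact metric space $E$ of \emph{types}; the main example is an interval of masses. A \emph{configuration} is a finite simple graph $G$ with degrees at most $\Delta$, whose vertices, called \emph{cells}, carry types in $E$. At each cell the incident edges are given distinct numbers from $\{1,\dots,\Delta\}$, so that its neighbours can be told apart. We write $B_n(G,v)$ for the rooted configuration induced by the cells within distance $n$ of $v$, up to isomorphism. Forgetting the types gives the \emph{shape} of this ball. There are finitely many shapes of each radius. Since the numbering leaves no symmetries, the balls of a given shape form a copy of a power of $E$.

The process $(G_t)_{t\ge0}$, whose law started from $G$ is $\PP_G$, evolves as follows. Between events, each type follows a continuous semiflow on $E$, which represents growth. Each cell $v$ \emph{rings} at rate $\gamma>0$. It then reads its \emph{window} $\pi=B_r(G_{t-},v)$, draws an independent uniform \emph{mark} $\xi\in[0,1]$, and is replaced by at most $m$ children. A fixed measurable function of $(\pi,\xi)$ prescribes
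\begin{itemize}
\item the number of children and their types;
\item the edges joining the children to each other and to the former neighbours of $v$, subject to the bound on the degrees, and the numbering of the edges at all these cells;
\item new types for the other cells in the window.
\end{itemize}
Edges between other cells are neither created nor removed. A ring with no children is a death. A ring which replaces $v$ by a copy of itself has no effect, so bounded rates depending on the window are obtained by taking $\gamma$ large.

We make two standing assumptions.
\begin{description}
\item[(S) Separation.] There exists $\rho\in[0,1)$ such that, for every window and any two distinct, non-adjacent neighbours of the ringing cell, the expected number of children adjacent to both of them is at most $\rho$.
\item[(R) Regularity.] For every window $\pi$ and almost every $\xi$, the following holds for all windows $\pi'$ of the same shape which are sufficiently near $\pi$. The outcomes of $(\pi,\xi)$ and $(\pi',\xi)$ have the same numbered graph, and the types in the second converge to those in the first as $\pi'\to\pi$. Moreover, call a cell \emph{discrepant} if its types in the two systems differ. Then the ring creates no new discrepant cells, except that a discrepant mother may have one discrepant child.
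\end{description}
Assumption (S) says that a dividing cell tends to push its neighbours apart. Since $\rho$ may be arbitrarily close to $1$, signals may pass between cells far more often than cells divide. Assumption (R) is automatic if $E$ is finite, and it holds when mass is split according to a regular density. We check both in section~\ref{s:ex} for cells of bounded mass which compete in a filament, a network or a planar tissue.

To record the state of the population, we attach to each cell $v$ its \emph{environment} $(G,v)$, the connected component of $v$ rooted at $v$. Let $\Xx$ be the space of connected rooted configurations, finite or infinite, in which convergence means convergence of every ball. This space is compact and metrisable, and the finite environments are dense in it. A function on $\Xx$ is \emph{local} if it is a continuous function of $B_k$ for some $k$. Set
\[
\Zb(t)=\sum_{v\in G_t}\delta_{(G_t,v)},\qquad N_t=\ip{1}{\Zb(t)},
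\]
where $\ip f\mu=\int f\,\dd\mu$. For a finite environment $z=(G,v)$, let
\[
\Psi_tf(z)=\EE_G\Bigl[\sum_{u\in G_t\text{ descended from }v}f(G_t,u)\Bigr],
\]
where a cell counts among its own descendants. We will see that $\Psi$ extends to a positive semigroup on $C(\Xx)$, and we write $\Psi_t(z,\cdot)$ for its kernel.

For independent cells, there is a well-developed theory. Strong laws go back to Kesten and Stigum \cite{KS} for finitely many types, and to Asmussen and Hering \cite{AH} for general ones. The proof in \cite{HW} follows Engl\"ander, Harris and Kyprianou \cite{EHK}. Bertoin and Watson \cite{BW} obtained convergence in mean for size-dependent rates, and Bansaye, Berah and Cloez \cite{BBC} have recently proved almost sure convergence for a broad class of branching processes under an $L\log L$ condition. Gu, Shen and Zhang \cite{GSZ} treat fragmenting clusters which are themselves trees. All of these works rest on the branching property.

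Much less is known in the presence of interaction. When cells interact through the whole population, the growth-fragmentation equation becomes nonlinear and may have periodic solutions \cite{Gab}. Local rules which change the underlying graph were studied by Malyshev \cite{Mal1,Mal2} under the name of random grammars, with a long-time theory centred on context-free rules and small perturbations of them. Convergence of pattern frequencies is known for certain duplication and mutation systems on words \cite{LFSB,Eli}, and Toom \cite{Toom} showed that a shrinking chain may fail to be ergodic. We know of no earlier strong law for growth-fragmentation with local interactions of arbitrary strength.

Our main result requires nothing beyond (S) and (R).

\begin{theorem}\label{t:slln}
There is a deterministic set $\Sigma\subset\{\re\zeta>0\}$, with finitely many points in each half-plane $\{\re\zeta>\theta\}$, $\theta>0$, such that the following holds for every initial configuration $G$. Let
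\[
\Lambda=\limsup_{t\to\infty}t^{-1}\log^+N_t .
\]
Then, $\PP_G$-almost surely on $\{\Lambda>0\}$, we have $\Lambda\in\Sigma$, and there exist an integer $\kappa\ge0$, a number $W\in(0,\infty)$ and a probability measure $\nu$ on $\Xx$, all possibly random, such that
\[
t^{-\kappa}e^{-\Lambda t}\ip f{\Zb(t)}\to\ip f\nu W\qquad\text{for all }f\in C(\Xx).
\]
The measure $\nu$ lies in the finite-dimensional simplex of probability measures which satisfy $\nu\Psi_t=e^{\Lambda t}\nu$ for all $t\ge0$. Finally, the largest value which $\Lambda$ takes with positive probability is $\lambda_G=\limsup_{t\to\infty}t^{-1}\log^+\EE_GN_t$.
\end{theorem}

In particular, on $\{\Lambda>0\}$ the empirical distribution of masses converges, and the whole marked graph converges in the local sense of Benjamini and Schramm \cite{BS}. The interaction cannot sustain oscillations, and it cannot produce corrections to exponential growth other than integer powers of $t$. These powers, and the randomness of $\Lambda$ and $\nu$, already occur in reducible branching processes with finitely many types \cite{KS}.

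The second theorem identifies the limit in the irreducible case. We say that $z'$ is \emph{accessible} from $z$ if every neighbourhood $U$ of $z'$ has $\Psi_t(z,U)>0$ for some $t$. A closed set $\Omega\subset\Xx$ is \emph{invariant} if $\Psi_t(z,\Xx\setminus\Omega)=0$ for all $z\in\Omega$ and $t\ge0$.

\begin{theorem}\label{t:irr}
Let $\Omega$ be a closed invariant set containing a point $z_*$ which is accessible from every point of $\Omega$. Assume either that every point of $\Omega$ is accessible from $z_*$, or that the mean number of children does not depend on the window. Assume also that
\[
\lambda=\limsup_{t\to\infty}t^{-1}\log\sup_{\Omega}\Psi_t1>0 .
\]
Then there exist a probability measure $\nu$ on $\Omega$, a continuous function $h\colon\Omega\to(0,\infty)$ and $\delta>0$ such that the following holds for every $G$ whose environments lie in $\Omega$. The limit $W=\lim_{t\to\infty} e^{-\lambda t}\ip h{\Zb(t)}$ exists and is almost surely positive on the event of survival, and for every $f\in C(\Xx)$,
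\[
e^{-\lambda t}\ip f{\Zb(t)}\to\ip f\nu W
\]
$\PP_G$-almost surely and in $L^2(\PP_G)$. If $f$ is local, the $L^2$ error is $O(e^{-\delta t})$.
\end{theorem}

The fluctuations also behave as they do for independent cells \cite{Ath,Jan,DH}.

\begin{theorem}\label{t:clt}
In the setting of Theorem~\ref{t:irr}, let $G$ be non-empty and assume that no point of $\Sigma$ has real part $\lambda/2$. For every real local function $f$, there are polynomials $p_\zeta$ with random coefficients and a constant $\sigma^2\ge0$ such that, conditionally on survival,
\[
\frac1{\sqrt{N_t}}\Bigl(\ip f{\Zb(t)}-\sum_{\zeta\in\Sigma,\ \re\zeta>\lambda/2}p_\zeta(t)e^{\zeta t}\Bigr)
\]
converges in distribution to the centred normal law with variance $\sigma^2$. If $\lambda$ is the only point of $\Sigma$ with real part greater than $\lambda/2$, the sum equals $e^{\lambda t}\ip f\nu W$.
\end{theorem}

The heart of the proofs is that $\Psi$ has essential spectral radius at most $1$. Under (S), the graph stretches faster than information can cross it, so $\Psi_tf$ depends on distant cells much more weakly than $f$ does. Under (R), a small change of mass is passed to one descendant, rather than to exponentially many. Several of the tools are classical. The function spaces are those of Ruelle's transfer operators \cite{Rue}, and we use measures of non-compactness in the manner of Hennion \cite{Hen}. The bound on the speed of information is adapted from interacting particle systems \cite{Lig}, and the martingales from the finite-type theory \cite{Ath,Jan}. Our argument against oscillations is a variant of the cyclicity of the peripheral spectrum of positive operators \cite{Sch}.

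We should point out what is not covered. The process of \cite{HW} itself has the non-compact type space $(0,c]$. Our results apply instead to interacting versions of a variant proposed there, in which cells are killed below a threshold mass. We do not allow unbounded degrees, new contacts between previously separate cells, or differential equations coupling the masses of neighbours. It would be interesting to know how far these restrictions can be relaxed.

The article is arranged as follows. In section~\ref{s:gfp} we construct the process and prove three coupling and geometric estimates. These are used in section~\ref{s:sg} to find the spectral structure of $\Psi$, and in section~\ref{s:asymp} we rule out oscillations. Section~\ref{s:lln} contains the proofs of Theorems~\ref{t:slln} and~\ref{t:irr}, and section~\ref{s:clt} that of Theorem~\ref{t:clt}. Examples and counterexamples are collected in section~\ref{s:ex}.

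\section{The growth-fragmentation process}
\label{s:gfp}

We begin with a construction which couples different initial configurations. Attach to each initial cell $v$ an infinite $m$-ary tree of \emph{potential cells}, and give these independent marks and independent exponential lifetimes of rate $\gamma$. The root is born at time $0$. Each potential cell rings at the end of its lifetime, and its $m$ potential children are born at that moment. If the ringing cell is present in the configuration, we perform the update with its mark and label its $j\le m$ children by the first $j$ potential children. Otherwise nothing happens.

The number $Y_v(t)$ of potential cells alive in the tree of $v$ is a Yule process with $m$-fold splitting. It is non-decreasing, has finite moments of all orders, and bounds the number of descendants of $v$. We write $(\FF_t)$ for the filtration generated by the times, labels and marks of the rings of cells which are present.

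Two facts will be used constantly. First, a sphere of radius $n$ in a configuration has at most $\Delta^n$ cells, and a ball at most $\Delta^{n+1}$. Second, adjacent cells of $G_t$ have equal or adjacent ancestors in $G$. Hence the distance between two cells is at least the distance between their ancestors.

Our first lemma says that distances in fact increase. For $v\in G$, let $D_n(t)$ be the distance in $G_t$ between the descendants of $v$ and the descendants of the cells at distance exactly $n$ from $v$. It is infinite if no path joins them, and always $D_n(t)\ge n$. Put $\eta=(1-\rho)/(8m)$.

\begin{lemma}\label{l:stretch}
For all $G$, $v\in G$, $n\ge1$ and $t\ge0$,
\[
\PP_G\bigl(D_n(t)\le(1+\eta)n\bigr)\le(\Delta+1)^{2n+1}\exp\bigl\{\gamma t\bigl(2m-\tfrac12(1-\rho)n\bigr)\bigr\}.
\]
\end{lemma}

\begin{proof}
A \emph{lift} of a geodesic $(v_1,\dots,v_j)$ of $G$ is a path $(u_1,\dots,u_j)$ in $G_t$ in which each $u_i$ descends from $v_i$. Fix $k$ vertex-disjoint geodesics with $g$ vertices in total, and let $L_t$ be the number of $k$-tuples consisting of one lift of each. Thus $L_0=1$.

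Consider a ring of a cell $u$. Tuples which avoid $u$ are unaffected, and every new tuple comes from an old one by substituting a child of $u$ for $u$. If $u$ is an endpoint of a lift in a tuple, that tuple is replaced by at most $m$ tuples. If $u$ is an interior vertex, its two neighbours in the lift have ancestors at distance $2$, and so they are not adjacent. By (S), the tuple is then replaced by at most $\rho$ tuples on average. Each tuple has at most $2k$ endpoints and at least $g-2k$ interior vertices. The drift of $L$ is therefore at most $\gamma\bigl(2k(m-1)-(1-\rho)(g-2k)\bigr)L$, which gives
\begin{equation}\label{e:lifts}
\PP_G(L_t\ge1)\le\EE_GL_t\le\exp\bigl\{\gamma t\bigl(2km-(1-\rho)g\bigr)\bigr\}.
\end{equation}

Now call the distance from $v$ to the ancestor of a cell its \emph{level}. If $D_n(t)\le(1+\eta)n$, there is a path in $G_t$ of length at most $(1+\eta)n$ which starts at level $0$ and ends on first reaching level $n$. It visits every level $0,\dots,n$, so at most $\eta n$ levels are visited more than once. Call the other levels good. Two consecutive good levels are visited at consecutive steps. Hence the maximal runs of good levels give lifts of $k\le\eta n+1$ vertex-disjoint geodesics, with $g\ge(1-\eta)n$ vertices in total. For these,
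\[
2km-(1-\rho)g\le2m+\tfrac14(1-\rho)n-(1-\rho)(1-\eta)n\le2m-\tfrac12(1-\rho)n .
\]
The geodesics are determined by the sequence of ancestors along the path. This is a walk in $G$ from $v$, with pauses allowed, of at most $2n$ steps. There are at most $(\Delta+1)^{2n+1}$ such walks, and we conclude by summing \eqref{e:lifts} over them.
\end{proof}

This is the only place where (S) is used. We next bound the speed of information.

\begin{lemma}\label{l:speed}
Fix $t_0,b>0$ and $\epsilon\in(0,1)$. Suppose that $B_n(G,v)=B_n(G',v')$, identify these balls, and use the same lifetimes and marks for their cells in both processes. Outside an event of probability at most $Ce^{-bn}$, the configurations induced in $G_t$ and $G'_t$ by the descendants of $B_{\lfloor(1-\epsilon)n\rfloor}(G,v)$ coincide for all $t\le t_0$. The constant $C$ does not depend on $n$, $G$ or $G'$.
\end{lemma}

\begin{proof}
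We may take $n$ large. We let a contamination spread among the initial cells. At time $0$, all cells at distance at least $n-2r$ from $v$ are contaminated. Suppose that a potential cell rings in the tree of an initial cell $x$ with $d(v,x)<n-r$, and that some cell of $B_r(G,x)$ is contaminated. Then all cells of $B_r(G,x)$ become contaminated.

We claim that the descendants of uncontaminated cells always induce the same configuration in both processes. A ring in the tree of $x$ reads and modifies only descendants of cells within distance $r$ of $x$. If $d(v,x)\ge n-r$, these cells were contaminated from the start. Otherwise they are the same cells in $G$ and $G'$. In that case, either none of them is contaminated, and the same update is made in both processes, or all of them are contaminated after the ring. The claim follows by induction.

Suppose that a cell within distance $(1-\epsilon)n$ of $v$ is contaminated by time $t_0$. Trace back the rings which first contaminated it, then its source, and so on. Each such ring moves the contamination by at most $2r$, and no tree appears twice. We therefore find $k=\lceil\epsilon n/(2r)\rceil-1$ distinct cells of $B_n(G,v)$, each within distance $2r$ of the previous one, whose trees contain rings at increasing times in $[0,t_0]$. The trees are independent, and the rings in each have intensity at most $C_1=\gamma\EE Y_v(t_0)$. So the probability of this event is at most
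\[
\Delta^{n+1}\frac{(\Delta^{2r+1}C_1t_0)^k}{k!},
\]
which decays faster than any exponential in $n$.
\end{proof}

The last lemma of this section follows a small change in the types.

\begin{lemma}\label{l:discrepant}
Fix $t\ge0$, and let $G^{(j)}$ be configurations with the same numbered graph as $G$, whose types converge to those of $G$. Use the same lifetimes and marks in all the processes. Almost surely, for all large $j$, the configurations $G^{(j)}_t$ and $G_t$ have the same numbered graph, and each initial cell has at most one discrepant descendant. Moreover, the types in $G_t^{(j)}$ converge to those in $G_t$.
\end{lemma}

\begin{proof}
There are finitely many rings before time $t$. At each of them the mark is independent of the window in the process started from $G$, so almost surely it avoids the null set in (R). The statement now follows by induction over the rings, using (R) at each ring and the continuity of the semiflow between rings.
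\end{proof}

\section{The growth-fragmentation semigroup}
\label{s:sg}

For a continuous function $f\colon\Xx\to\mathbb C$ and $L>1$, define
\[
\var_nf=\sup\{|f(z)-f(z')|:B_n(z)=B_n(z')\},\qquad
\norm f_L=\norm f_\infty+\sup_{n\ge0}L^n\var_nf .
\]
The functions with $\norm f_L<\infty$ form a Banach space $\Bb_L$. It contains the local functions, and so it is dense in $C(\Xx)$. We fix
\[
K=4\Delta^2,\qquad K'=K^{1+\eta/2},\qquad \Bb=\Bb_K,\qquad\norm f=\norm f_K ,
\]
and we fix $T>0$ such that $e^{\gamma T(1-\rho)/2}\ge(\Delta+1)^2K^2$.

The first result shows that $\Psi$ loses at most a fixed amount of regularity over short times, and gains regularity over long ones.

\begin{proposition}\label{p:smooth}
The operators $\Psi_t$ extend to a semigroup of positive operators on $C(\Xx)$, and $(t,z)\mapsto\Psi_tf(z)$ is continuous for each $f\in C(\Xx)$. Furthermore:
\begin{enumerate}
\item $\Psi_t$ is bounded from $\Bb$ to $\Bb_{2\Delta}$, uniformly for $t$ in bounded intervals;
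\item for $t\ge T$, $\Psi_t$ is bounded from $\Bb$ to $\Bb_{K'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work with finite environments, for which $|\Psi_tf|\le\norm f_\infty\EE Y_v(t)$. Let $z=(G,v)$ and $z'=(G',v')$ have the same ball of radius $n$, where $n$ is large. Apply Lemma~\ref{l:speed} with $\epsilon=\eta/4$, and put $n'=\lfloor(1-\epsilon)n\rfloor$.

Outside the exceptional event, $v$ has the same descendants in both processes. A path from one of them cannot leave the descendants of $B_{n'}(G,v)$ without first reaching level $n'$. Hence each of them has the same ball of radius $D_{n'}(t)$ in $G_t$ as in $G'_t$. By the Cauchy--Schwarz inequality, for every $b>0$ and locally uniformly in $t$,
\[
|\Psi_tf(z)-\Psi_tf(z')|\le\norm f\Bigl(\EE_G\bigl[Y_v(t)K^{-D_{n'}(t)}\bigr]+C_be^{-bn}\Bigr).
\]
Since $D_{n'}(t)\ge n'\ge n/2-1$, the right-hand side is at most $C\norm f(2\Delta)^{-n}$.

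If $t\ge T$, Lemma~\ref{l:stretch} gives $\PP_G(D_{n'}(t)\le(1+\eta)n')\le C_tK^{-2n'}$. Splitting the expectation according to this event,
\[
\EE_G\bigl[Y_v(t)K^{-D_{n'}(t)}\bigr]\le C_t\bigl(K^{-(1+\eta)n'}+K^{-2n'}\bigr)\le C_t'K^{-(1+\eta/2)n},
\]
because $(1-\eta/4)(1+\eta)\ge1+\eta/2$. This proves the bounds in (i) and (ii) on finite environments.

By Lemma~\ref{l:discrepant}, and because almost surely no ring occurs at a given time, $\Psi_tf(z)$ is jointly continuous in $t$ and in the types of a finite environment $z$. So the functions $(t,z)\mapsto\Psi_tf(B_n(z))$ are continuous on $[0,\infty)\times\Xx$. For $f\in\Bb$ they converge as $n\to\infty$, uniformly in $z$ and locally uniformly in $t$. The limit extends $\Psi_tf$ and obeys the same bounds. The extension to $f\in C(\Xx)$ follows by density. The semigroup identity holds on finite environments by the Markov property, and everywhere by continuity.
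\end{proof}

The semigroup need not be compact, since a cell which never rings remembers its type exactly. However, such memory does not multiply.

\begin{lemma}\label{l:osc}
There is a constant $C_0$, depending only on $\Delta$, with the following property. For every $t\ge0$ there exist $z_1,\dots,z_q\in\Xx$ such that
\[
\norm{\Psi_tf}_\infty\le C_0\norm f+\max_{i\le q}|\Psi_tf(z_i)|,\qquad f\in\Bb .
\]
\end{lemma}

\begin{proof}
Let $\norm f\le1$. Take a finite environment $z=(G,v)$ and a sequence $z^{(j)}\to z$ of the same shape, coupled as in Lemma~\ref{l:discrepant}. For large $j$, each $x\in G$ has at most one discrepant descendant $y_x$ at time $t$. The ball about a cell $u$ is the same in both systems up to the nearest discrepant cell, so
\[
|f(G_t,u)-f(G^{(j)}_t,u)|\le2K\sum_xK^{-d(u,y_x)},
\]
where the sum is over those $x$ for which $y_x$ exists. If $u$ descends from $v$, then $d(u,y_x)\ge d_G(v,x)$. At most $\Delta^k$ cells $u$ lie at distance $k$ from $y_x$. Summing over the descendants $u$ of $v$, we obtain at most
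\[
2K\sum_{x\in G}\ \sum_{k\ge d_G(v,x)}\Delta^kK^{-k}\le2K\sum_{k\ge0}\Delta^{k+1}\Delta^kK^{-k}\le3K\Delta .
\]
This bound depends on neither $f$ nor $t$. For every $j$ the same sum is at most $2\max(Y_v(t),1)$, and so dominated convergence gives
\[
\limsup_{j\to\infty}\sup_{\norm f\le1}|\Psi_tf(z^{(j)})-\Psi_tf(z)|\le3K\Delta .
\]

By Proposition~\ref{p:smooth}(i), we can choose $n$ such that $|\Psi_tf(z)-\Psi_tf(B_n(z))|\le1$ for all $z\in\Xx$ and $\norm f\le1$. The set of balls of radius $n$ is compact. We may therefore cover it by finitely many neighbourhoods, of points $z_1,\dots,z_q$, on which $|\Psi_tf-\Psi_tf(z_i)|\le3K\Delta+1$ for all $\norm f\le1$. The lemma follows with $C_0=3K\Delta+2$.
\end{proof}

We now use Nussbaum's theorem \cite{Nus}. Let $Q$ be a bounded operator on a complex Banach space, and let $\chi(Q)$ be the infimum of those $d$ such that the image of the unit ball can be covered by finitely many sets of diameter at most $d$. The theorem states that the spectrum of $Q$ outside the closed disc of radius $\lim_n\chi(Q^n)^{1/n}$ consists of isolated eigenvalues of finite algebraic multiplicity.

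\begin{proposition}\label{p:qc}
Outside the closed unit disc, the spectrum of $Q=\Psi_T$ on $\Bb$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{proposition}

\begin{proof}
For each $\epsilon>0$ there is $C_\epsilon$ such that $\norm g\le\epsilon\norm g_{K'}+C_\epsilon\norm g_\infty$. Indeed, we may use $K^n\var_ng\le(K/K')^n\norm g_{K'}$ for large $n$, and $\var_ng\le2\norm g_\infty$ for small $n$. Together with Proposition~\ref{p:smooth}(ii), this gives
\[
\norm{Qf}\le\tfrac12\norm f+C\norm f_\infty .
\]
Iterating, and then applying Lemma~\ref{l:osc} to each term, we find
\[
\norm{Q^nf}\le2^{-n}\norm f+C\sum_{j<n}2^{-(n-1-j)}\norm{Q^jf}_\infty\le(1+2CC_0)\norm f+\sum_i|\ell_i(f)|,
\]
where the $\ell_i$ are finitely many bounded linear functionals, depending on $n$. Partition the unit ball into finitely many sets on each of which $\sum_i|\ell_i(f-f')|\le1$. Their images under $Q^n$ have diameter at most $3+4CC_0$. So $\chi(Q^n)$ is bounded in $n$, and Nussbaum's theorem applies.
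\end{proof}

Let us record the consequences in continuous time. Call $\theta>0$ \emph{regular} if $Q$ has no spectrum of modulus $e^{\theta T}$. Only countably many $\theta$ fail to be regular. For regular $\theta$, let $\Pi$ be the spectral projection of $Q$ for the part of the spectrum of modulus greater than $e^{\theta T}$. Its range $V$ is finite-dimensional, and $Q$ is invertible on $V$.

For $t\ge T$, the operator $\Psi_t$ is bounded on $\Bb$ and commutes with $Q$, and hence with $\Pi$. For $t<T$ we have $\Psi_tV=\Psi_{t+T}V\subset V$. Thus $\Psi$ restricts to a continuous semigroup on $V$, which we write as $e^{tA}$. The eigenvalues of $A$ have real part greater than $\theta$. We define $\Sigma$ to be the set of all these eigenvalues, as $\theta$ ranges over the regular values. Then $\theta$ is regular exactly when no point of $\Sigma$ has real part $\theta$.

For $f\in\Bb$ and a given regular $\theta$, put
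\[
f_s=\begin{cases}\Psi_s(f-\Pi f),&s\ge0,\\-e^{sA}\Pi f,&s<0.\end{cases}
\]
We apply the spectral radius formula on the kernel of $\Pi$ and on $V$, and use Proposition~\ref{p:smooth}(i) between multiples of $T$. This shows that there are $C,\beta>0$ with
\begin{equation}\label{e:fs}
\norm{f_s}_{2\Delta}\le C\norm f\,e^{\theta s-\beta|s|},\qquad s\in\RR .
\end{equation}
In particular, uniformly on $\Xx$,
\begin{equation}\label{e:mean}
\Psi_tf=e^{tA}\Pi f+O(\norm fe^{\theta t}).
\end{equation}

\section{Asymptotic profiles}
\label{s:asymp}

The set $\Sigma$ may contain non-real points. In this section we show that they never contribute to the leading term of a positive quantity, even without irreducibility. Given $\alpha>0$, an \emph{$\alpha$-orbit} is a family $(\mu_t)_{t\in\RR}$ of positive measures on $\Xx$, of uniformly bounded mass, such that
\[
\mu_t\Psi_s=e^{\alpha s}\mu_{t+s},\qquad t\in\RR,\ s\ge0 .
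\]

\begin{proposition}\label{p:orbit}
Every $\alpha$-orbit is constant in $t$. The probability measures $\nu$ with $\nu\Psi_t=e^{\alpha t}\nu$ for all $t\ge0$ form a finite-dimensional simplex, possibly empty.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the real vector space of differences of $\alpha$-orbits, ordered by comparing the measures at every time. Choose a regular $\theta<\alpha$. If $\mu\in\mathcal O$ and $f\in\Bb$, then \eqref{e:fs} gives
\[
\ip{f-\Pi f}{\mu_t}=e^{-\alpha s}\ip{f_s}{\mu_{t-s}}\to0\qquad\text{as }s\to\infty .
\]
It follows that $\ip f{\mu_t}=e^{-\alpha t}\ip{e^{tA}\Pi f}{\mu_0}$ for all $t\in\RR$. Therefore $\mathcal O$ is finite-dimensional, and the time shifts act on it as a continuous group of order-preserving linear maps.

Next we show that $\mathcal O$ is a lattice. After adding a common orbit, it is enough to find the infimum of two orbits $\mu$ and $\mu'$. The positive measures
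\[
\sigma^s_t=e^{-\alpha s}(\mu_{t-s}\wedge\mu'_{t-s})\Psi_s,\qquad s\ge0,
\]
decrease as $s$ increases, because $\Psi$ is positive. Call their limit $\sigma_t$. Since $\sigma_t^s\Psi_u=e^{\alpha u}\sigma^{s+u}_{t+u}$, the family $\sigma$ is an $\alpha$-orbit, and it lies below $\mu$ and $\mu'$. If $\mu''\in\mathcal O$ lies below both, then $\mu''_t=e^{-\alpha s}\mu''_{t-s}\Psi_s\le\sigma_t^s$ for every $s$. So $\sigma$ is the infimum.

The order is Archimedean, and every finite-dimensional Archimedean vector lattice is isomorphic to some $\RR^d$ with the coordinatewise order \cite[\S II.3]{Sch}. The cone of $\alpha$-orbits is thus generated by $d$ linearly independent extreme rays. The time shifts permute these rays, and by continuity they fix each one. An orbit on an extreme ray therefore satisfies $\mu_{t+s}=e^{bs}\mu_t$ for some real $b$, and boundedness forces $b=0$. Both claims follow.
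\end{proof}

We will apply this in the following form. Let $\Dd_0$ be a countable set of non-negative local functions which contains $1$ and spans a dense subspace of $C(\Xx)$. Given a regular $\theta$, enlarge it to a countable set $\Dd$ of non-negative functions in $\Bb$ such that $\Pi\Dd$ is dense in $\{\Pi f:f\in\Bb,\ f\ge0\}$. This is possible because $V$ is finite-dimensional. By a \emph{lattice} of times we mean a set $j^{-1}\NN$ with $j\ge1$ an integer.

\begin{corollary}\label{c:lead}
Let $\theta$ be regular, and let $\ell$ be a non-zero linear functional on $V$. Suppose that, for each $f\in\Dd$ and along each lattice, the distance from $\ell(e^{tA}\Pi f)$ to $[0,\infty)$ is $O(te^{\theta t})$. Then there exist a real $\alpha\in\Sigma$ with $\alpha>\theta$, an integer $\kappa\ge0$, and a non-zero positive measure $\mu$ with $\mu\Psi_t=e^{\alpha t}\mu$, such that
\[
t^{-\kappa}e^{-\alpha t}\ell(e^{tA}\Pi f)\to\ip f\mu,\qquad f\in\Bb .
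\]
\end{corollary}

\begin{proof}
By the Jordan decomposition, $\ell(e^{tA}\Pi f)=\sum_{\zeta,j}t^je^{\zeta t}\ell_{\zeta,j}(f)$ for finitely many linear functionals $\ell_{\zeta,j}$ which factor through $\Pi$. Among the non-zero ones, let $\alpha$ be the largest value of $\re\zeta$, and let $\kappa$ be the largest $j$ which occurs with $\re\zeta=\alpha$. Put
\[
\mu_t(f)=\sum_{\re\zeta=\alpha}e^{it\im\zeta}\,\ell_{\zeta,\kappa}(f).
\]
Then $t^{-\kappa}e^{-\alpha t}\ell(e^{tA}\Pi f)-\mu_t(f)\to0$.

For $f\in\Dd$, the restriction of $t\mapsto\mu_t(f)$ to $j^{-1}\mathbb Z$ is almost periodic, and its distance to $[0,\infty)$ tends to zero as $t\to\infty$. It therefore takes all its values in $[0,\infty)$. By continuity in $t$ and the choice of $\Dd$, we have $\mu_t(f)\ge0$ for all real $t$ and all non-negative $f\in\Bb$. Hence each $\mu_t$ extends to a positive measure on $\Xx$, and the masses are bounded in $t$.

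For $s\ge T$ we have $\Pi\Psi_sf=e^{sA}\Pi f$. Comparing leading terms gives $\mu_t\Psi_s=e^{\alpha s}\mu_{t+s}$. The same holds for $s<T$, since $\mu_t\Psi_s=e^{-\alpha T}\mu_{t-T}\Psi_{T+s}$. So $(\mu_t)$ is a non-zero $\alpha$-orbit, and it is constant by Proposition~\ref{p:orbit}. In particular, only $\zeta=\alpha$ contributes to it.
\end{proof}

\section{Law of large numbers}
\label{s:lln}

We now pass from expectations to the process itself. The branching property is replaced by the fact that a single ring changes $\ip g{\Zb(t)}$ by a bounded amount.

\subsection{Martingale estimates}

Let $g\in\Bb_{2\Delta}$ and $z=(G,v)$. Write $\partial g(z,\xi)$ for the change in $\sum_ug(G,u)$ when $v$ rings with mark $\xi$, computed cell by cell. If $u$ is at distance $k>r$ from $v$, its ball of radius $k-r-1$ is not altered. The cells at distance $k$ thus contribute at most $\Delta^k(2\Delta)^{-(k-r-1)}\norm g_{2\Delta}$, while the other cells and the children are bounded in number. The sum therefore converges uniformly, even for infinite $z$, and
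\begin{equation}\label{e:jump}
|\partial g(z,\xi)|\le C\norm g_{2\Delta}.
\end{equation}
By (R), each term of the sum is continuous at a given $z$ for almost every $\xi$. Consequently
\[
\Gamma g(z)=\gamma\int_0^1|\partial g(z,\xi)|^2\,\dd\xi
\]
is a continuous function on $\Xx$, bounded by $C\norm g_{2\Delta}^2$.

Fix a regular $\theta$, a function $f\in\Bb$ and a time $t$. Define
\begin{equation}\label{e:M}
M_u=\begin{cases}\ip{f_{t-u}}{\Zb(u)},&0\le u\le t,\\ \ip f{\Zb(t)}+\ip{f_{t-u}}{\Zb(u)},&u>t.\end{cases}
\end{equation}
The Markov property gives $\EE_G[\ip g{\Zb(u+s)}\mid\FF_u]=\ip{\Psi_sg}{\Zb(u)}$, and so $M$ is a martingale, with each $M_u$ square-integrable. It is continuous between rings, including at $u=t$. At a ring at time $u$, its jump is given by $\partial f_{t-u}$. In a filtration generated by a marked point process, every martingale is a compensated sum of jumps \cite[\S III.4]{JS}. The predictable quadratic variation of $M$ is therefore
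\begin{equation}\label{e:bracket}
\langle M\rangle_u=\int_0^u\ip{\Gamma f_{t-s}}{\Zb(s)}\,\dd s .
\end{equation}

\begin{lemma}\label{l:exp}
Let $\theta$ be regular, and let $\tau$ be a stopping time such that $\EE_G[N_u;\,u<\tau]=O(e^{2\theta u})$. Almost surely on $\{\tau=\infty\}$, the limit
\[
\Wb(g)=\lim_{u\to\infty}\ip{e^{-uA}g}{\Zb(u)}
\]
exists for all $g\in V$. Moreover, there is a constant $C$ such that, for all $f\in\Bb$ and $t\ge0$,
\begin{equation}\label{e:exp}
\EE_G\bigl[|\ip f{\Zb(t)}-\Wb(e^{tA}\Pi f)|^2;\,\tau=\infty\bigr]\le C\norm f^2e^{2\theta t}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:fs} and \eqref{e:bracket},
\[
|M_0|^2+\EE_G\langle M\rangle_\tau\le C\norm f^2\Bigl(e^{2\theta t}+\int_0^\infty e^{2\theta(t-s)-2\beta|t-s|}e^{2\theta s}\,\dd s\Bigr)\le C'\norm f^2e^{2\theta t}.
\]
So $M$, stopped at $\tau$, converges almost surely and in $L^2$. Taking $t=0$ and letting $f$ run through a basis of $V$ gives the existence of $\Wb$. For general $t$ and $f$, we have $M_\infty=\ip f{\Zb(t)}-\Wb(e^{tA}\Pi f)$ on $\{\tau=\infty\}$, which proves \eqref{e:exp}.
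\end{proof}

The next lemma lets us move from lattices to continuous time.

\begin{lemma}\label{l:interp}
The following hold almost surely.
\begin{enumerate}
\item $\Lambda=\limsup_{n\to\infty}n^{-1}\log^+N_n$, where $n$ runs through the integers.
\item Suppose that $\alpha>0$, $\kappa\ge0$ and a finite measure $\mu$ are such that $t^{-\kappa}e^{-\alpha t}\ip f{\Zb(t)}\to\ip f\mu$ along every lattice, for all $f\in\Dd_0$. Then the same convergence holds as $t\to\infty$ through the reals, for all $f\in C(\Xx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=1/j$, and let $R_t$ be the number of rings in $(t,t+\delta]$. Given $\FF_t$, it is dominated by a sum of $N_t$ independent copies of the number of rings in one tree of potential cells up to time $\delta$. That number has finite variance, and its mean $c(\delta)$ tends to zero with $\delta$. By the conditional Chebyshev inequality and the Borel--Cantelli lemma, almost surely $R_t\le c(\delta)N_t+t\sqrt{N_t}$ for all large $t\in\delta\NN$.

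Let $f$ be a continuous function of $B_k$. Each ring creates, removes or alters the balls of radius $k$ of a bounded number of cells. All other such balls just follow the semiflow, which is uniformly continuous. Hence, for all large $t\in\delta\NN$,
\[
\sup_{0\le s\le\delta}|\ip f{\Zb(t+s)}-\ip f{\Zb(t)}|\le\epsilon_f(\delta)N_t+C_f\,t\sqrt{N_t},
\]
where $\epsilon_f(\delta)\to0$ as $\delta\to0$. Taking $f=1$ and $\delta=1$ proves (i). Under the hypothesis of (ii), $N_t=O(t^\kappa e^{\alpha t})$ along each lattice. Letting $t\to\infty$ and then $\delta\to0$ gives (ii) for $f\in\Dd_0$. The general case follows by uniform approximation.
\end{proof}

\subsection{Proof of Theorem~\ref{t:slln}}

Markov's inequality, the Borel--Cantelli lemma and Lemma~\ref{l:interp}(i) show that $\Lambda\le\lambda_G\le\gamma(m-1)$ almost surely.

Fix a regular $\theta$, and let $\tau_k=\inf\{u:N_u>ke^{2\theta u}\}$. Lemma~\ref{l:exp} applies to each $\tau_k$, and $\{\Lambda<2\theta\}$ is contained in $\bigcup_k\{\tau_k=\infty\}$. By \eqref{e:exp} and the Borel--Cantelli lemma, almost surely on $\{\Lambda<2\theta\}$,
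\begin{equation}\label{e:as}
\ip f{\Zb(t)}=\Wb(e^{tA}\Pi f)+O(te^{\theta t})
\end{equation}
for every $f\in\Dd$ and along every lattice.

If $\Wb=0$, then \eqref{e:as} with $f=1$ and Lemma~\ref{l:interp}(i) give $\Lambda\le\theta$. If $\Wb\ne0$, then we may apply Corollary~\ref{c:lead} pathwise with $\ell=\Wb$, because the left-hand side of \eqref{e:as} is non-negative. Together with Lemma~\ref{l:interp}(ii), this yields
\[
t^{-\kappa}e^{-\alpha t}\ip f{\Zb(t)}\to\ip f\mu,\qquad f\in C(\Xx),
\]
where $\alpha\in\Sigma$, $\mu\neq0$ and $\mu\Psi_t=e^{\alpha t}\mu$. Taking $f=1$ shows that $\Lambda=\alpha$. We set $W=\ip1\mu$ and $\nu=\mu/W$.

This proves the convergence on $\{\theta<\Lambda<2\theta\}$. Countably many intervals $(\theta,2\theta)$ with $\theta$ regular cover $(0,\infty)$, so it holds almost surely on $\{\Lambda>0\}$. The statement about the simplex is Proposition~\ref{p:orbit}.

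It remains to show that $\PP_G(\Lambda=\lambda_G)>0$ when $\lambda_G>0$. Choose a regular $\theta\in(\lambda_G/2,\lambda_G)$. Lemma~\ref{l:exp} now applies with $\tau=\infty$, and gives
\[
\EE_GN_t=\EE_G\Wb(e^{tA}\Pi1)+O(e^{\theta t}).
\]
With positive probability, therefore, the exponential polynomial $\Wb(e^{tA}\Pi1)$ contains a term $t^je^{\zeta t}$ with $\re\zeta\ge\lambda_G$. On that event $\Lambda=\alpha\ge\lambda_G$. \qed

\subsection{Proof of Theorem~\ref{t:irr}}

Fix a regular $\theta\in(\lambda/2,\lambda)$. Write $V_\Omega$ for the finite-dimensional space of restrictions to $\Omega$ of functions in $V$. Since $\Omega$ is invariant, the functions in $V$ which vanish on $\Omega$ are preserved by $e^{tA}$, and hence by its inverse. So the group $e^{tA}$ acts on $V_\Omega$.

We first study the mean. By \eqref{e:mean}, Corollary~\ref{c:lead} applies to evaluation at any $z\in\Omega$, unless this functional vanishes on $V$. Let $(\alpha,\kappa)$ be the lexicographically largest pair obtained in this way. Pointwise convergence in $V_\Omega$ is uniform, so $\alpha=\lambda$, and
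\[
h=\lim_{t\to\infty}t^{-\kappa}e^{-\lambda t}\Psi_t1
\]
exists uniformly on $\Omega$. It is a non-zero, non-negative element of $V_\Omega$, and $\Psi_th=e^{\lambda t}h$.

We will use the following observation twice. Suppose that $g\ge0$ is continuous on $\Omega$ with $\Psi_tg=e^{\lambda t}g$. If $g(z')>0$ and $z'$ is accessible from $z$, then $g(z)>0$.

If every point of $\Omega$ is accessible from $z_*$, this gives $h(z_*)>0$. If instead the mean number of children is constant, then $\Psi_t1=e^{\lambda t}$ and $h=1$. In either case, $h>0$ on $\Omega$, because $z_*$ is accessible from every point. By compactness, $h$ is bounded away from zero. Hence $e^{-\lambda t}\Psi_t1$ is bounded above and below on $\Omega$, and Corollary~\ref{c:lead} gives the pair $(\lambda,0)$ at every $z\in\Omega$.

It follows that, for each $f\in\Bb$, the function $e^{-\lambda t}\Psi_tf$ converges on $\Omega$ to some $g\in V_\Omega$ with $\Psi_tg=e^{\lambda t}g$. Suppose that $f$ is real. Then $g-(\min_\Omega g/h)h$ is a non-negative eigenfunction with a zero, so by the observation it vanishes at $z_*$. Thus $g/h$ attains its minimum at $z_*$. Applying this to $-f$ shows that $g/h$ is constant.

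The constant is a positive linear functional of $f|_\Omega$, and it equals $1$ when $f=1$. It is therefore $\ip f\nu$ for a probability measure $\nu$ on $\Omega$. A convergent exponential polynomial converges exponentially fast. So there is $\delta\in(0,\lambda-\theta)$ such that, in $V_\Omega$,
\begin{equation}\label{e:gap}
e^{tA}\Pi f=e^{\lambda t}\ip f\nu h+O(\norm fe^{(\lambda-\delta)t}).
\end{equation}

Now let the environments of $G$ lie in $\Omega$. Then $\Zb(t)$ is carried by $\Omega$, and $\EE_GN_t\le CN_0e^{\lambda t}$. Lemma~\ref{l:exp} applies with $\tau=\infty$, and $\Wb(g)$ is square-integrable and depends only on $g|_\Omega$. In particular, $W=\Wb(h)$ is the limit of the martingale $e^{-\lambda t}\ip h{\Zb(t)}$. Combining \eqref{e:exp} and \eqref{e:gap},
\[
\bigl\lVert e^{-\lambda t}\ip f{\Zb(t)}-\ip f\nu W\bigr\rVert_{L^2(\PP_G)}=O(e^{-\delta t}),\qquad f\in\Bb .
\]
Convergence in $L^2$ for continuous $f$ follows by uniform approximation. Almost sure convergence follows from the Borel--Cantelli lemma and Lemma~\ref{l:interp}(ii).

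Finally, we show that $W>0$ on survival. We have $\EE_GW\ge N_0\min_\Omega h$. By \eqref{e:jump},
\[
\operatorname{Var}_GW\le C\int_0^\infty e^{-2\lambda u}\,\EE_GN_u\,\dd u\le C'N_0 ,
\]
with $C'$ independent of $G$. So $\PP_G(W>0)\ge(\EE_GW)^2/\EE_GW^2\ge p$ for some $p>0$ and all non-empty $G$ with environments in $\Omega$. By the Markov property, $\PP_G(W>0\mid\FF_n)\ge p$ for all $n$ on the event of survival. L\'evy's zero-one law completes the proof. \qed

\section{Fluctuations}
\label{s:clt}

In this section we prove Theorem~\ref{t:clt}. By assumption $\theta=\lambda/2$ is regular, and Lemma~\ref{l:exp} applies to it with $\tau=\infty$. The sum in the theorem is defined to be $\Wb(e^{tA}\Pi f)$. If $\lambda$ is the only eigenvalue of $A$, then $e^{-\lambda t}e^{tA}\Pi f$ is a polynomial in $t$ which converges on $\Omega$ to $\ip f\nu h$. It is then constant there, which gives the last statement of the theorem.

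Write $M^t$ for the martingale \eqref{e:M}. It is real, because $\Psi$ and $\Pi$ commute with complex conjugation, and its limit is $M^t_\infty=\ip f{\Zb(t)}-\Wb(e^{tA}\Pi f)$. Changing variables in \eqref{e:bracket},
\[
e^{-\lambda t}\langle M^t\rangle_\infty=\int_{-\infty}^te^{-\lambda s}\,e^{-\lambda(t-s)}\ip{\Gamma f_s}{\Zb(t-s)}\,\dd s .
\]
Each $\Gamma f_s$ is continuous, so Theorem~\ref{t:irr} gives the limit of the integrand. By \eqref{e:fs}, the integrand is at most $Ce^{-2\beta|s|}\sup_ue^{-\lambda u}N_u$. Hence, almost surely,
\begin{equation}\label{e:sigma}
e^{-\lambda t}\langle M^t\rangle_\infty\to\sigma^2W,\qquad\text{where }\sigma^2=\int_{-\infty}^\infty e^{-\lambda s}\ip{\Gamma f_s}\nu\,\dd s<\infty .
\end{equation}

The part of $M^t$ before time $t/2$ is negligible, since \eqref{e:fs} gives
\[
\EE_G(M^t_{t/2})^2=(M_0^t)^2+\EE_G\langle M^t\rangle_{t/2}=O(e^{(\lambda-\beta)t}).
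\]
Consider the remaining part, $\tilde M^t_u=e^{-\lambda t/2}(M^t_{t/2+u}-M^t_{t/2})$. By \eqref{e:fs} and \eqref{e:jump}, its jumps are bounded by $Ce^{-\lambda t/4}$. Let $W_s=e^{-\lambda s}\ip h{\Zb(s)}$. By \eqref{e:sigma}, $\langle\tilde M^t\rangle_\infty-\sigma^2W_{t/2}\to0$ in probability.

We use the martingale central limit theorem \cite[Ch.~VIII]{JS}: if martingales started from zero have jumps bounded by constants tending to zero, and their total predictable quadratic variations converge in probability to a constant $v$, then their terminal values converge in law to a centred normal variable of variance $v$. Apply this conditionally on $\FF_{t/2}$, along subsequences on which the conditional hypotheses hold almost surely. Since $W_{t/2}$ is $\FF_{t/2}$-measurable and converges to $W$, we obtain
\[
\EE_G\bigl[e^{iy\tilde M^t_\infty}\bigm|\FF_{t/2}\bigr]\to e^{-y^2\sigma^2W/2}
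\]
in probability, for each real $y$. It follows that $(W,e^{-\lambda t/2}M^t_\infty)$ converges in law to $(W,\sigma\sqrt W\mathcal N)$, where $\mathcal N$ is a standard normal variable independent of $W$. Since $e^{-\lambda t}N_t\to W$, and survival coincides almost surely with $\{W>0\}$, the theorem is proved. \qed

\section{Examples}
\label{s:ex}

\subsection{Competing cells of bounded mass}

Let $E=[\varepsilon,c]$ with $0<2\varepsilon<c$. As in \cite{HW}, a mass $x$ grows to $\min(xe^{at},c)$ in time $t$. A cell with window $\pi$ divides at rate $B(\pi)>0$ and dies at rate $\kr(\pi)\ge0$, where $B$ and $\kr$ are arbitrary continuous functions. At a division, the fraction of mass given to the first daughter has a bounded, continuous and positive density $p$ on $(0,1)$. A daughter of mass less than $\varepsilon$ is killed. We may also let a cell take an amount $y$ of mass from a neighbour, at a rate which has a continuous density in $(\pi,y)$, provided that both masses remain in $E$.

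To verify (R), let the mark contain a variable $y$ which is uniform on $[0,c]$. A proposed division into masses $y$ and $x-y$ is accepted if an independent uniform variable is less than a fixed multiple of $\mathbf 1_{\{y<x\}}B(\pi)p(y/x)/x$. Deaths and transfers are decided in the same way. For almost every mark, all these decisions are constant near $\pi$, and only the second daughter feels a change in $x$.

Assumption (S) depends on how contacts are inherited. Since $\inf B>0$, it is enough that the mean in (S), conditioned on a division, is bounded away from $1$. In each of the following rules the two daughters are adjacent, and new edges are discarded as necessary to keep all degrees at most $\Delta$. Discarding edges can only lower the mean.
\begin{enumerate}
\item \emph{Filaments.} Take $\Delta=2$, and attach the two neighbours of the mother to different daughters. The mean is $0$.
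\item \emph{Networks.} Each neighbour is independently attached to the first daughter, the second daughter or both, with probabilities $q$, $q$ and $1-2q$. The mean is $2(1-q)^2$, which is less than $1$ when $q>1-1/\sqrt2$.
\item \emph{Planar tissues.} Here the numbering gives the cyclic order of the contacts, and we use a variant of the division rules for polygonal cells in \cite{CM}. The boundary of a cell with $k\ge3$ contacts consists of $k$ contact arcs alternating with $k$ free arcs. The new wall joins two distinct arcs chosen uniformly, and a contact arc which it cuts is inherited by both daughters. Cells with $k\le2$ divide as in a filament. Suppose that two contact arcs are separated by $l$ arcs on one side and $l'$ on the other. Both daughters touch both of them for one choice of wall, neither does for $ll'$ choices, and exactly one does otherwise. Since $l,l'\ge1$ and $l+l'=2k-2\ge4$, the mean is
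\[
1-\frac{ll'-1}{\binom{2k}2}\le1-\frac{2}{\binom{2\Delta}2}.
\]
\end{enumerate}
Theorem~\ref{t:slln} thus applies to all of these models. The growth speed may also respond to competition: we add to the type an index from a finite set of speeds, which is redrawn at rings with probabilities depending continuously on the window.

Returning to a fixed speed, suppose that $\kr>0$. Let $z_*$ be an isolated cell of mass $c$, and let $\Omega$ be the closure of the union of the supports of the measures $\Psi_t(z_*,\cdot)$. This set is invariant by Proposition~\ref{p:smooth}, and all its points are accessible from $z_*$. It contains an isolated cell of every mass, since a cell can shed daughters lighter than $\varepsilon$.

Conversely, in any finite environment there is a probability, bounded below uniformly, that the neighbours of the root die within unit time and that the root does not ring before time $t_0=1+a^{-1}\log(c/\varepsilon)$. Hence $\Psi_{t_0}f\ge p_0f(z_*)$ for some $p_0>0$ and all continuous $f\ge0$, on finite environments and so on all of $\Xx$. Thus $z_*$ is accessible from everywhere, and Theorem~\ref{t:irr} applies to the process started from any single cell whenever $\lambda>0$. For any given $B$, and without transfers, this is the case if $\sup\kr$ is small and $a$ is large, because the sum over cells of $1+b\log(x/c)$, with $b>0$ small, then has drift at least a positive multiple of $N_t$.

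\subsection{The role of the assumptions}

Assumption (R) cannot be dropped, even for independent cells. Let $E$ be a circle, let the semiflow be rotation, and let each cell split into two isolated cells of its own type. Starting from one cell, the whole population shares a single rotating type, so there is no limiting profile. The oscillations known for division into equal halves \cite{BDG} are of a similar nature.

Assumption (S) cannot be weakened to $\rho=1$, even when $E$ is finite. Consider a rooted binary tree which grows only at its tips: at rate $1$, each leaf acquires two new leaves as neighbours. Interior cells never separate their neighbours, so (S) holds with $\rho=1$, and $e^{-t}N_t$ has a positive limit.

Give each cell one of two colours, inherited at birth, and let each cell other than the root copy the colour of its parent in the tree at rate $60$. A token steps at rate $2$ along the leftmost branch, from the root to the tip and back again. At the times $T_1<T_2<\cdots$ when it returns, the root changes colour. All of these are local rules.

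The leftmost branch lengthens at rate $1$. By the law of large numbers, each $T_k$ is finite, and $T_{k+1}>3T_k/2$ for all large $k$. A first moment bound shows that the height of the tree at time $t$ is eventually less than $5t$, so at time $3T_k/2$ it is less than $8T_k$. Condition on the tree and the token, which are independent of the copying clocks. The new colour fails to travel down a given path of length at most $8T_k$ during $[T_k,3T_k/2]$ with probability at most
\[
\PP\bigl(\mathrm{Poisson}(30T_k)\le8T_k\bigr)\le2^{8T_k}e^{-15T_k}.
\]
There are at most $2^{8T_k+1}$ such paths. By the Borel--Cantelli lemma, for all large $k$ every cell has the colour of the root at time $3T_k/2$. The proportion of each colour therefore takes both the values $0$ and $1$ at arbitrarily large times, and the conclusion of Theorem~\ref{t:slln} fails.

\begin{thebibliography}{99}
\small
\bibitem{AH} S.~Asmussen and H.~Hering. Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \emph{Z. Wahrsch. Verw. Gebiete} 36, 1976.
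\bibitem{Ath} K.~B.~Athreya. Limit theorems for multitype continuous time Markov branching processes, I and II. \emph{Z. Wahrsch. Verw. Gebiete} 12 and 13, 1969.
\bibitem{BBC} V.~Bansaye, T.~Berah and B.~Cloez. Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324.
\bibitem{BS} I.~Benjamini and O.~Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.} 6, 2001.
\bibitem{BDG} \'E.~Bernard, M.~Doumic and P.~Gabriel. Cyclic asymptotic behaviour of a population reproducing by fission into two equal parts. \emph{Kinet. Relat. Models} 12, 2019.
\bibitem{Ber} J.~Bertoin. Markovian growth-fragmentation processes. \emph{Bernoulli} 23, 2017.
\bibitem{BW} J.~Bertoin and A.~R.~Watson. The strong Malthusian behavior of growth-fragmentation processes. \emph{Ann. H. Lebesgue} 3, 2020.
\bibitem{CM} R.~Cowan and V.~B.~Morris. Division rules for polygonal cells. \emph{J. Theoret. Biol.} 131, 1988.
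\bibitem{DH} C.~B.~C.~Dean and E.~Horton. Fluctuations of non-local branching Markov processes. Preprint, 2025.
\bibitem{Eli} O.~Elishco. On the long-term behavior of $k$-tuples frequencies in mutation systems. arXiv:2401.04020.
\bibitem{EHK} J.~Engl\"ander, S.~C.~Harris and A.~E.~Kyprianou. Strong law of large numbers for branching diffusions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46, 2010.
\bibitem{Gab} P.~Gabriel. Long-time asymptotics for nonlinear growth-fragmentation equations. \emph{Commun. Math. Sci.} 10, 2012.
\bibitem{GSZ} C.~Gu, M.~Shen and R.~Zhang. Perron--Frobenius theorem for a general tree-valued growth-fragmentation-isolation process. arXiv:2606.24599.
\bibitem{Hen} H.~Hennion. Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens. \emph{Proc. Amer. Math. Soc.} 118, 1993.
\bibitem{HW} E.~Horton and A.~R.~Watson. Strong laws of large numbers for a growth-fragmentation process with bounded cell sizes. arXiv preprint, December 2020.
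\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.
\bibitem{Jan} S.~Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} 110, 2004.
\bibitem{KS} H.~Kesten and B.~P.~Stigum. Limit theorems for decomposable multi-dimensional Galton--Watson processes. \emph{J. Math. Anal. Appl.} 17, 1967.
\bibitem{Lig} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{LFSB} H.~Lou, F.~Farnoud, M.~Schwartz and J.~Bruck. Evolution of $k$-mer frequencies and entropy in duplication and substitution mutation systems. arXiv:1812.02250.
\bibitem{Mal1} V.~A.~Malyshev. Random grammars. \emph{Russian Math. Surveys} 53, 1998.
\bibitem{Mal2} V.~A.~Malyshev. Random graphs and grammars on graphs. \emph{Discrete Math. Appl.} 8, 1998.
\bibitem{Nus} R.~D.~Nussbaum. The radius of the essential spectrum. \emph{Duke Math. J.} 37, 1970.
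\bibitem{Rue} D.~Ruelle. \emph{Thermodynamic Formalism}. Addison-Wesley, 1978.
\bibitem{Sch} H.~H.~Schaefer. \emph{Banach Lattices and Positive Operators}. Springer, 1974.
\bibitem{Toom} A.~Toom. Non-ergodicity in a 1-D particle process with variable length. \emph{J. Stat. Phys.} 115, 2004.
\end{thebibliography}

\end{document}
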